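\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\iii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\Zeros}{\mathbf{Zeros}_{\R}}
\newcommand{\todistr}{\overset{d}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}
\newcommand{\ton}{\underset{n\to\infty}\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Local universality via sign changes]{Local universality for real roots of random trigonometric polynomials via sign changes}
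\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n(t)=\sum_{k=1}^n(\xi_k\sin(kt)+\eta_k\cos(kt))$, where the pairs $(\xi_k,\eta_k)$ are independent, identically distributed and centered, with unit covariance matrix. Iksanov, Kabluchko and Marynych showed that, for arbitrary real $s_n$, the number of zeros of $X_n$ in $[s_n+a/n,s_n+b/n]$ has the limit law given by the zeros in $[a,b]$ of the stationary Gaussian process with covariance $(\sin t)/t$. We derive this from the finite-dimensional central limit theorem, Markov's inequality and one calculus lemma. The proof needs no weak convergence in a function space, no theorem on the continuity of zeros, and no separate exclusion of multiple zeros. It extends to arbitrary covariance matrices and to stable domains of attraction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the real zeros of the random trigonometric polynomial
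\[
X_n(t)=\sum_{k=1}^n\bigl(\xi_k\sin(kt)+\eta_k\cos(kt)\bigr),\qquad t\in\R,
\]
whose coefficient pairs $(\xi_k,\eta_k)$ are independent and identically distributed (i.i.d.). Let $Z$ be the centered stationary Gaussian process with
\[
\E[Z(t_1)Z(t_2)]=\sinc(t_1-t_2),\qquad \sinc t:=\int_0^1\cos(tu)\dd u .
\]
Aza\"is, Dalmao, Le\'on, Nourdin and Poly~\cite{ADLNP} conjectured that for i.i.d.\ centered coefficients of unit variance, the number of zeros of $X_n$ in $[a/n,b/n]$ tends in law to the number of zeros of $Z$ in $[a,b]$. They proved this for a class of smooth densities. Iksanov, Kabluchko and Marynych~\cite{IKM} settled the conjecture, in the stronger form of Theorem~\ref{theo:main} below. Our purpose is to give a simpler proof of their theorem.

The proof in~\cite{IKM} has four steps: a central limit theorem for the rescaled polynomials at finitely many points; tightness in a space of entire functions; continuity of the number of real zeros, deduced from Hurwitz's theorem; and Bulinskaya's lemma~\cite{Bul}, which rules out multiple zeros of the limit. Angst, Pham and Poly~\cite{APP} and Angst and Poly~\cite{AP} showed, building on Rusakov and Seleznjev~\cite{RS}, that one can work in $C^1$ instead. Their arguments consist of the same four steps. Functional convergence also underlies the short proof of local universality for complex roots of Kac polynomials by Michelen and Yakir~\cite{MY}, and the recent work~\cite{AMPP} on heavy-tailed coefficients.

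We keep the first step and replace the other three by one observation. Put a grid of mesh $h$ on $[a,b]$. If $\int_a^b f''(t)^2\dd t\le h^{-1/3}$ and $|f|>h^{4/3}$ at every node, then the number of zeros of $f$ equals its number of sign changes along the grid. For the rescaled polynomials and for $Z$, the first condition fails with probability $O(h^{1/3})$, by Markov's inequality. The second condition and the number of sign changes both depend on finitely many values of $f$, so the central limit theorem applies to them. Finally, $Z$ violates the second condition with probability $O(h^{-1}\cdot h^{4/3})$. Letting $n\to\infty$ and then $h\to0$ finishes the proof.

Counting real roots by sign changes is an old idea, due to Erd\H{o}s and Offord~\cite{EO} and Ibragimov and Maslova~\cite{IM}; see~\cite{NV} for its use in a central limit theorem for the total number of real roots. The work closest to ours is that of Flasche~\cite{Fla}, who found the asymptotics of the expected number of zeros of $X_n$ in this way. His Lemma~2 bounds the probability of two zeros in a short interval by the same comparison of a value with a second derivative, with the same exponent $4/3$. Similar comparisons are also the usual way to prove lemmas of Bulinskaya's type. To control expectations, Flasche needs a small ball estimate for $X_n$ at finite $n$, and bounds on the probability of many zeros. What we add is that this comparison alone proves local universality, and that neither of those estimates is then required: the grid stays fixed as $n\to\infty$, so small ball probabilities are needed only for the limit process. The price is that we do not obtain the functional limit theorems of~\cite{IKM}, which also carry information on complex zeros.

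Section~\ref{sec:results} states the results, Section~\ref{sec:fdd} treats the values of the polynomials, and Section~\ref{sec:zeros} treats their zeros. The whole proof of Theorem~\ref{theo:main} consists of Section~\ref{subsec:Z}, Lemmas~\ref{lem:clt} and~\ref{lem:grid}, and Section~\ref{subsec:proof_main}. The Appendix is used only for the more general coefficients of Theorem~\ref{theo:stable}.

Throughout, $\zeta_k:=\xi_k+\iii\eta_k$, so that $X_n(t)=\Im\sum_{k=1}^n\eee^{\iii kt}\zeta_k$. We write $\overset{d}{\to}$ for convergence in distribution of random vectors, and $\overset{w}{\to}$ for weak convergence of point processes on $\R$ with respect to the vague topology.

\section{Main results}\label{sec:results}

\subsection{Coefficients with unit covariance matrix}
Given a real analytic function $f$, let $\Zeros(f)$ be the counting measure of its real zeros, and let $N_f[a,b]$ be the mass this measure gives to $[a,b]$. The proofs work whether or not multiplicities are counted, and under any convention for $f\equiv0$. The next two statements are Theorems~2.1 and~2.2 of~\cite{IKM}.

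\begin{theorem}\label{theo:main}
Suppose that the pairs $(\xi_k,\eta_k)$ are i.i.d.\ and that
\[
\E\xi_1=\E\eta_1=\E[\xi_1\eta_1]=0,\qquad \E[\xi_1^2]=\E[\eta_1^2]=1.
\]
For every real sequence $(s_n)$ and all real $a<b$,
\[
N_{X_n}\Bigl[s_n+\frac an,\,s_n+\frac bn\Bigr]\todistr N_Z[a,b].
\]
\end{theorem}

\begin{theorem}\label{theo:pp}
In the setting of Theorem~\ref{theo:main},
\[
\Zeros\bigl(X_n(s_n+\cdot/n)\bigr)\toweak\Zeros(Z).
\]
\end{theorem}

\subsection{Coefficients attracted to a stable law}
The remaining two theorems of~\cite{IKM} on zeros can be treated together. Suppose that the $\zeta_k$ are i.i.d.\ and that, for some $b_n>0$,
\begin{equation}\label{eq:attraction}
b_n^{-1}(\zeta_1+\dots+\zeta_n)\todistr S,
\end{equation}
where $S$ is a non-constant $\alpha$-stable random vector in $\C=\R^2$ and $0<\alpha\le2$. Its \emph{exponent} is the continuous function $\psi$ on $\C$ with $\psi(0)=0$ and $\E\eee^{\iii\Im(wS)}=\eee^{\psi(w)}$.

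Fix $s\in\R$ and let $H$ be the closure of the group $\{\eee^{\iii ks}:k\in\Z\}$, with Haar probability measure ${\rm d}\omega$. This is the unit circle if $s\notin\pi\Q$, and the group of $q$-th roots of unity if $s=2\pi p/q$ in lowest terms. Averaging the L\'evy--Khintchine formula shows that there is a $\C$-valued L\'evy process $L$ such that $L(1)$ has exponent
\[
\tilde\psi(w):=\int_H\psi(\omega w)\dd\omega .
\]
For $g\in C^1([0,1],\C)$ and $t\in\R$ put, as in~\cite{IKM},
\begin{equation}\label{eq:ZL}
\int_0^1g\dd L:=g(1)L(1)-\int_0^1g'(u)L(u)\dd u,\qquad
Z_L(t):=\Im\int_0^1\eee^{\iii tu}\dd L(u).
\end{equation}

\begin{theorem}\label{theo:stable}
If~\eqref{eq:attraction} holds, then for every fixed $s\in\R$,
\[
\Zeros\bigl(X_n(s+\cdot/n)\bigr)\toweak\Zeros(Z_L).
\]
\end{theorem}

\begin{remark}
If $\alpha<2$ and $S$ has L\'evy measure $\nu$ and zero shift, then $L$ is $\alpha$-stable with L\'evy measure $B\mapsto\int_H\nu(\omega B)\dd\omega$ and zero shift. This is~\cite[Theorem~2.5]{IKM}.

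If $\xi_1,\eta_1$ are centered, with finite variances $\sigma_1^2,\sigma_2^2$ not both zero and covariance $\rho$, then~\eqref{eq:attraction} holds with $b_n=\sqrt n$ and
\[
\psi(w)=-\tfrac14(\sigma_1^2+\sigma_2^2)|w|^2+\tfrac14\Re\bigl((\sigma_1^2-\sigma_2^2+2\iii\rho)w^2\bigr).
\]
Averaging over $H$ removes the second term when $s\notin\pi\Z$, and changes nothing when $s\in\pi\Z$. By~\eqref{eq:cf} below, $Z_L$ is then centered Gaussian with covariance
\[
\frac{\sigma_1^2+\sigma_2^2}2\sinc(t_1-t_2)
+\mathbf 1_{\{s\in\pi\Z\}}\Bigl(\frac{\sigma_2^2-\sigma_1^2}2\sinc(t_1+t_2)+\rho\,\frac{1-\cos(t_1+t_2)}{t_1+t_2}\Bigr),
\]
where the last fraction is $0$ if $t_1+t_2=0$. This is~\cite[Theorem~2.3]{IKM}.
\end{remark}

\section{Convergence of random trigonometric polynomials on finite sets}\label{sec:fdd}

\subsection{The limit processes}

\subsubsection{The process $Z$}\label{subsec:Z}
With independent standard Brownian motions $B_1,B_2$, take
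\[
Z(t)=\int_0^1\sin(tu)\dd B_1(u)+\int_0^1\cos(tu)\dd B_2(u).
\]
This process has the required covariance. Integration by parts turns both terms into ordinary integrals, so the paths are analytic and we may differentiate under the integral sign. In particular, $\E[Z''(t)^2]=\int_0^1u^4\dd u\le1$.

\subsubsection{The process $Z_L$}
The paths of $Z_L$ are analytic by~\eqref{eq:ZL}. Summation by parts shows that $\int_0^1 g\dd L$ is the almost sure limit of $\sum_{k=1}^ng(\frac kn)\bigl(L(\frac kn)-L(\frac{k-1}n)\bigr)$. Since the increments of $L$ are independent,
\begin{equation}\label{eq:cf}
\E\exp\Bigl(\iii\Im\int_0^1g\dd L\Bigr)=\exp\Bigl(\int_0^1\tilde\psi(g(u))\dd u\Bigr).
\end{equation}

\subsection{Finite-dimensional distributions and second derivatives}
The first lemma is the standard central limit step, common to all the proofs mentioned in the introduction.

\begin{lemma}\label{lem:clt}
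In the setting of Theorem~\ref{theo:main}, let $Y_n(t):=n^{-1/2}X_n(s_n+t/n)$. The finite-dimensional distributions of $Y_n$ converge to those of $Z$, and $\E[Y_n''(t)^2]\le1$ for all $n$ and $t$.
\end{lemma}

\begin{proof}
The assumptions say that $\Im(w\zeta_k)$ is centered with variance $|w|^2$ for every $w\in\C$. Hence $\E[Y_n''(t)^2]=\frac1n\sum_{k=1}^n(k/n)^4\le1$.

For real $\lambda_j,t_j$, $1\le j\le d$, put $g(u):=\sum_j\lambda_j\eee^{\iii t_ju}$. Then
\[
\sum_j\lambda_jY_n(t_j)=\frac1{\sqrt n}\sum_{k=1}^n\Im\bigl(\eee^{\iii ks_n}g(k/n)\zeta_k\bigr)
\]
is a sum of independent centered variables, with variance
\[
\frac1n\sum_{k=1}^n|g(k/n)|^2\ton\int_0^1|g(u)|^2\dd u=\sum_{j,l}\lambda_j\lambda_l\sinc(t_j-t_l).
\]
With $C:=\sum_j|\lambda_j|$, the Lindeberg sum is at most $C^2\,\E[|\zeta_1|^2;\,C|\zeta_1|>\eps\sqrt n]$, which tends to $0$ for each $\eps>0$. Lindeberg's theorem and the Cram\'er--Wold device complete the proof.
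\end{proof}

Its counterpart for Theorem~\ref{theo:stable} is proved in the Appendix.

\begin{lemma}\label{lem:stable}
Assume~\eqref{eq:attraction}, let $Y_n(t):=b_n^{-1}X_n(s+t/n)$, and fix $R\ge1$.
\begin{itemize}
\item[(i)] The finite-dimensional distributions of $Y_n$ converge to those of $Z_L$.
\item[(ii)] $\lim_{x\to\infty}\limsup_{n\to\infty}\P\bigl[\sup_{|t|\le R}|Y_n''(t)|>x\bigr]=0$.
\item[(iii)] There is a constant $C$ such that, for $0<|t|\le R$, the variable $Z_L(t)$ has a density bounded by $C/|t|$.
\end{itemize}
\end{lemma}

\section{Convergence of zeros}\label{sec:zeros}

A \emph{grid} on $[a,b]$ is a finite set $T=\{a=t_0<t_1<\dots<t_m=b\}$. Its \emph{cells} are the intervals $[t_{j-1},t_j]$. The number of sign changes of $f$ along $T$ is
\[
V_T(f):=\#\{1\le j\le m: f(t_{j-1})f(t_j)<0\}.
\]

\begin{lemma}\label{lem:grid}
Let $T$ be a grid on $[a,b]$ with cells of length at most $h$, and let $f$ be a real function of class $C^2$ such that
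\[
\int_a^bf''(t)^2\dd t\le h^{-1/3}\qquad\text{and}\qquad|f(t)|>h^{4/3}\ \text{ for all }t\in T.
\]
Then all zeros of $f$ in $[a,b]$ are simple, and their number is $V_T(f)$.
\end{lemma}

\begin{proof}
Suppose that a cell $J$ contains both a zero of $f$ and a zero of $f'$. Integrating from the latter and using the Cauchy--Schwarz inequality gives $|f'|\le\int_J|f''|\le h^{1/2}h^{-1/6}=h^{1/3}$ on $J$. Integrating from the former then gives $|f|\le h^{4/3}$ on $J$, which is false at the endpoints of $J$.

So on a cell containing a zero of $f$, the derivative does not vanish. That zero is therefore simple, it is the only one in the cell, and $f$ changes sign across the cell. Conversely, each cell with a sign change contains a zero.
\end{proof}

For a random analytic function $f$, the lemma yields
\begin{equation}\label{eq:key}
\P\bigl[N_f[a,b]\ne V_T(f)\bigr]\le
\P\Bigl[\int_a^bf''(t)^2\dd t>h^{-1/3}\Bigr]+\sum_{t\in T}\P\bigl[|f(t)|\le h^{4/3}\bigr].
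\end{equation}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:proof_main}
Let $Y_n$ be as in Lemma~\ref{lem:clt}. We must show that $N_{Y_n}[a,b]$ converges in distribution to $N_Z[a,b]$. Let $T$ divide $[a,b]$ into $m$ cells of length $h=(b-a)/m$, and apply~\eqref{eq:key} to $f=Y_n$ and to $f=Z$.

In both cases $\E[f''(t)^2]\le1$, so the first term on the right is at most $(b-a)h^{1/3}$ by Markov's inequality. Since $Z(t)$ is standard normal, the second term for $f=Z$ is at most $(m+1)h^{4/3}\le2(b-a)h^{1/3}$. By Lemma~\ref{lem:clt}, the second term for $f=Y_n$ converges to the one for $f=Z$. Thus
\begin{equation}\label{eq:approx}
\P\bigl[N_Z[a,b]\ne V_T(Z)\bigr]+\limsup_{n\to\infty}\P\bigl[N_{Y_n}[a,b]\ne V_T(Y_n)\bigr]\le6(b-a)h^{1/3}.
\end{equation}
The number $V_T(f)$ depends only on the signs of $f$ at the nodes, and almost surely $Z$ vanishes at no node. Hence, by Lemma~\ref{lem:clt} again,
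\begin{equation}\label{eq:signs}
V_T(Y_n)\todistr V_T(Z).
\end{equation}
Together, \eqref{eq:approx} and~\eqref{eq:signs} give, for every integer $r\geq 0$,
\[
\limsup_{n\to\infty}\bigl|\P[N_{Y_n}[a,b]=r]-\P[N_Z[a,b]=r]\bigr|\le6(b-a)h^{1/3}.
\]
Now let $m\to\infty$.\qed

\subsection{Proof of Theorem~\ref{theo:pp}}\label{subsec:proof_pp}
Given finitely many compact intervals, put a grid on each. The errors~\eqref{eq:approx} add up, and~\eqref{eq:signs} holds jointly, by Lemma~\ref{lem:clt} applied to the union of the grids. So the numbers of zeros in these intervals converge jointly in distribution.

The rest is routine. Write $\mu_n:=\Zeros(Y_n)$ and $\mu:=\Zeros(Z)$. By~\cite[Theorem~16.16]{Kal}, weak convergence of $\mu_n$ to $\mu$ is equivalent to $\int\phi\dd\mu_n\overset{d}{\to}\int\phi\dd\mu$ for every continuous $\phi\ge0$ with compact support. Let $\phi$ vanish outside $[-R,R]$. Divide this interval into an odd number $d$ of equal intervals $[x_{j-1},x_j]$, and let $\delta_d$ be the largest oscillation of $\phi$ on one of them. Unless $Y_n$ vanishes at some $x_j$, an event whose probability tends to $0$,
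\[
\Bigl|\int\phi\dd\mu_n-\sum_{j=1}^d\phi(x_j)N_{Y_n}[x_{j-1},x_j]\Bigr|\le\delta_d\,N_{Y_n}[-R,R].
\]
The same bound holds almost surely for $Z$. As $n\to\infty$, the sum and $N_{Y_n}[-R,R]$ converge in distribution to their analogues for $Z$. Since $\delta_d\to0$ as $d\to\infty$, the claim follows.\qed

\subsection{Proof of Theorem~\ref{theo:stable}}
Let $Y_n$ be as in Lemma~\ref{lem:stable}. Since $Z_L(0)$ may be zero (for sine polynomials, say), we keep the nodes away from the origin. For $a,b\ne0$, let $T$ consist of $a$, $b$ and the odd multiples of $h/2$ between them. As $h\to0$, we have $\sum_{t\in T}1/|t|=O(h^{-1}\log(1/h))$.

Apply~\eqref{eq:key}. By part~(iii) of Lemma~\ref{lem:stable}, the second term for $f=Z_L$ is $O(h^{1/3}\log(1/h))$. By parts~(i) and~(iii), it is the limit of the second term for $f=Y_n$. The first term tends to $0$ with $h$: for $Z_L$ because $Z_L''$ is continuous, and for $Y_n$, after taking $\limsup_n$, by part~(ii). Thus~\eqref{eq:approx} holds for $Z_L$, with a right-hand side that tends to $0$ with $h$. Relation~\eqref{eq:signs} for $Z_L$ follows from parts~(i) and~(iii).

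The argument of Section~\ref{subsec:proof_pp} now applies without change. Indeed, $d$ is odd there, so none of the $x_j$ is $0$.\qed

\section{Appendix}

We need a form of Weyl's equidistribution theorem; a variant plays the same role in~\cite{IKM}.

\begin{lemma}\label{lem:weyl}
For every continuous $F:[0,1]\times H\to\C$,
\[
\frac1n\sum_{k=1}^nF(k/n,\eee^{\iii ks})\ton\int_0^1\int_HF(u,\omega)\dd\omega\dd u .
\]
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem it suffices to take $F(u,\omega)=u^j\omega^l$ with integers $j\ge0$ and $l$. If $\eee^{\iii ls}=1$, then $\omega^l=1$ on $H$ and the left-hand side is a Riemann sum. Otherwise the partial sums of $\sum_k\eee^{\iii kls}$ are bounded, so the left-hand side is $O(1/n)$ by summation by parts. The right-hand side is then $0$, because invariance gives $\int_H\omega^l\dd\omega=\eee^{\iii ls}\int_H\omega^l\dd\omega$.
\end{proof}

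In the next proof, part~(i) is a direct computation with characteristic functions; compare~\cite[Proposition~3.4]{AMPP}, which treats symmetric coefficients and a uniformly random $s$. Part~(iii) refines the Fourier inversion argument of~\cite{IKM} by keeping track of the dependence on $t$.

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\varphi(w):=\E\eee^{\iii\Im(w\zeta_1)}$, and let $D$ be a closed disk centered at $0$. By~\eqref{eq:attraction}, $\varphi(w/b_n)^n\to\eee^{\psi(w)}$ uniformly on $D$. For large $n$ we can therefore write $\varphi(w/b_n)=\eee^{\psi_n(w)/n}$ on $D$, with $\psi_n$ continuous and $\psi_n(0)=0$. The function $\psi_n-\psi$ is continuous and vanishes at $0$, and its exponential tends uniformly to $1$. Hence $\psi_n\to\psi$ uniformly on $D$. By independence,
\begin{equation}\label{eq:weights}
\E\exp\Bigl(\frac{\iii}{b_n}\sum_{k=1}^n\Im(w_k\zeta_k)\Bigr)=\exp\Bigl(\frac1n\sum_{k=1}^n\psi(w_k)+o(1)\Bigr),
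\end{equation}
uniformly in $w_1,\dots,w_n\in D$.

\smallskip
\noindent\emph{Proof of (i).}
Take $w_k=\eee^{\iii ks}g(k/n)$, where $g(u)=\sum_j\lambda_j\eee^{\iii t_ju}$ with real $\lambda_j,t_j$. The left-hand side of~\eqref{eq:weights} is then $\E\exp(\iii\sum_j\lambda_jY_n(t_j))$. By Lemma~\ref{lem:weyl}, the right-hand side tends to $\exp(\int_0^1\tilde\psi(g(u))\dd u)$. By~\eqref{eq:cf}, this equals $\E\exp(\iii\sum_j\lambda_jZ_L(t_j))$.

\smallskip
\noindent\emph{Proof of (ii).}
Put $W_{n,m}:=b_n^{-1}\sum_{k\le m}\eee^{\iii ks}\zeta_k$ and $M_n:=\max_{m\le n}|W_{n,m}|$. Summation by parts against the function $u^2\eee^{\iii tu}$, which is bounded by $1$ and has total variation at most $1+|t|$ on $[0,1]$, gives
\[
|Y_n''(t)|\le(2+|t|)M_n.
\]
Use~\eqref{eq:weights} with $w_k=w\eee^{\iii ks}$ for $k\le m$ and $w_k=0$ for $k>m$. Since $\psi$ is continuous and $\psi(0)=0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\max_{m\le n}\sup_{|w|\le\delta}\bigl|1-\E\eee^{\iii\Im(wW_{n,m})}\bigr|=0.
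\]
For partial sums $U_m$ of independent real random variables, Etemadi's inequality and the truncation inequality (see~\cite[Theorem~22.5 and Section~26]{Bil}) give
\[
\P\Bigl[\max_{m\le n}|U_m|\ge\frac6\delta\Bigr]\le3\max_{m\le n}\P\Bigl[|U_m|\ge\frac2\delta\Bigr]
\le6\max_{m\le n}\sup_{|\lambda|\le\delta}\bigl|1-\E\eee^{\iii\lambda U_m}\bigr|.
\]
Applying this to $\Re W_{n,m}$ and $\Im W_{n,m}$, we get $\lim_{x\to\infty}\limsup_n\P[M_n>x]=0$, and (ii) follows.

\smallskip
\noindent\emph{Proof of (iii).}
There is a finite measure $\Gamma$ on $[0,2\pi)$ such that
\[
\Re\psi(w)=-\int|\Im(w\eee^{\iii\theta})|^\alpha\,\Gamma({\rm d}\theta).
\]
For $\alpha<2$ this is the spectral representation~\cite[Theorem~2.3.1]{ST}. For $\alpha=2$ it follows by diagonalizing the covariance matrix. Since $S$ is not constant, $\Gamma\ne0$.

Let $r:=1/(2R)$ and $|t|\le R$. For all real $x$ we have
\[
|\sin x|+|\sin(x+rt)|\ge|\sin(rt)|\ge r|t|/2.
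\]
Pairing each $u\in[0,r]$ with $u+r$, we obtain
\[
\int_0^1|\sin(tu+\theta)|^\alpha\dd u\ge r\,(r|t|/4)^\alpha\qquad\text{for every }\theta\in\R.
\]
Hence there is $c>0$ such that $\int_0^1\Re\psi(\lambda\omega\eee^{\iii tu})\dd u\le-c|\lambda t|^\alpha$ for all $\lambda\in\R$, $\omega\in H$ and $|t|\le R$. Averaging over $\omega$ and using~\eqref{eq:cf} gives $|\E\eee^{\iii\lambda Z_L(t)}|\le\eee^{-c|\lambda t|^\alpha}$. By Fourier inversion, for $t\ne0$ the variable $Z_L(t)$ has a density bounded by $(2\pi|t|)^{-1}\int_\R\eee^{-c|v|^\alpha}\dd v$.
\end{proof}

\end{document}
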